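\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Gs}{\mathbf{G}_a^{\sharp}}
\newcommand{\Prism}{\mathbf{\Delta}}
\newcommand{\Nyg}{\mathcal{N}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Lotimes}{\otimes^{\mathrm{L}}}

\theoremstyle{plain}
  \newtheorem{theorem}[subsubsection]{Theorem}
  \newtheorem{proposition}[subsubsection]{Proposition}
  \newtheorem{lemma}[subsubsection]{Lemma}
  \newtheorem{corollary}[subsubsection]{Corollary}
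\theoremstyle{definition}
  \newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
  \newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\title{Flat descent for prismatic and derived de Rham cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cotangent complex and the Hodge-completed derived de Rham complex are sheaves for the flat topology. For uncompleted derived de Rham and prismatic cohomology, and for prismatic crystals and $F$-gauges, descent has been available only for quasisyntomic covers. We prove that perfect complexes on the prismatization, the filtered prismatization and the syntomification satisfy descent for all fppf covers, and for all faithfully flat maps between $p$-complete noetherian rings that are $F$-finite modulo $p$. The same then holds for derived prismatic, crystalline and de Rham cohomology whenever the K\"ahler differentials modulo $p$ are finitely generated. Some finiteness is necessary: derived de Rham cohomology fails descent along a faithfully flat map of Artinian rings.

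The main new ingredient is a theorem on the divided power hull $\Gs$ of the additive group in characteristic $p$. A finite system of linear equations in $\Gs$ whose coefficients pass the solvability test over every residue field can be solved after a base change of universal descent for perfect complexes. The analogous statement for $\mathbf{G}_a$ is false.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Fix a prime $p$. Bhatt showed that the cotangent complex satisfies faithfully flat descent \cite[Rem.\,2.8]{Bcomp}, and Bhatt, Morrow and Scholze extended this to its exterior powers and to topological Hochschild homology \cite[\S3]{BMS}. Flat descent passes to any functor having a \emph{complete} filtration with such graded pieces, such as the Hodge-completed derived de Rham complex \cite[Prop.\,E.16]{APC}.

Derived de Rham cohomology itself, and likewise derived crystalline and prismatic cohomology, is built from exterior powers of the cotangent complex by an \emph{increasing} filtration. The colimit along this filtration commutes with totalizations when the graded pieces are uniformly coconnective. This is the case on the quasisyntomic site, and it gives quasisyntomic descent \cite[Ex.\,5.12]{BMS}, \cite[Constr.\,7.6]{BS}, \cite[Var.\,E.17]{APC}; see \cite[\S2]{ABM} for the two groups of results side by side. The situation with coefficients is the same. The stacks $X^{\Prism}$, $X^{\Nyg}$ and $X^{\Syn}$ of Drinfeld and Bhatt--Lurie \cite{Dri}, \cite{BL}, \cite{Bgauge} turn quasisyntomic covers into flat covers, so prismatic crystals and $F$-gauges satisfy quasisyntomic descent; see \cite[Prop.\,7.5]{BL}, \cite[\S6]{GM} and \cite[\S2]{GuoLi}.

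Those arguments require the fibers of the cover to be local complete intersections. They say nothing about a general finite flat map with fiber $k[x,y]/(x,y)^2$, for instance. As far as we know, it has remained open whether any of the uncompleted theories, with or without coefficients, is an fppf sheaf, even on schemes of finite type over $\Fp$. We show that they are.

\subsection{Two obstructions}

To prove descent along $B \to C$ in a crystalline theory, one tries to lift the cover to each divided power thickening $T \to T/J$ of a $B$-algebra. A syntomic cover is lifted by lifting its equations. For a general flat cover one meets a class in the second Andr\'e--Quillen cohomology of $C$ over $B$. This would do no harm if $J$ were nilpotent, since derived descent holds along $T \to T/J$ in that case. But to kill an element of $J$ one has to kill all of its divided powers, and these usually generate an ideal that is not nilpotent.

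The first obstruction is therefore the possibility that the class is nonzero at a point of $\Spec(C)$. It is removed by an argument of Gulliksen on Koszul homology \cite[Prop.\,1.4.9]{GL}, a close relative of the result behind Avramov's theorem that the complete intersection property descends along flat maps \cite{Avr}.

The second obstruction is that vanishing at every point is much weaker than vanishing on a cover. The basic case is the equation
\begin{equation}\label{basiceq}
s u = s^2 v
\end{equation}
in an unknown $v$, with $s$ a scalar. It is solvable over every field. Yet for $u = 1 \in \mathbf{G}_a(\Fp[s])$, any algebra containing a solution is an algebra over $\Fp \times \Fp[s^{\pm 1}]$, and descent fails along $\Fp[s] \to \Fp \times \Fp[s^{\pm 1}]$. In our situation $u$ and $v$ lie in the divided power hull $\Gs$, and then (\ref{basiceq}) \emph{can} be solved after a base change along which descent holds (Theorem \ref{division}). The reason is that $s$ acts on the $n$th Witt coordinate of $\Gs$ through $s^{p^n}$, so the infinitely many scalar equations in (\ref{basiceq}) live at widely separated $s$-adic scales.

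\subsection{Results}

For an animated ring $R$ we write $R/p$ for $R \Lotimes_{\Z} \Fp$. A map $R \to S$ of $p$-complete animated rings is a \emph{flat cover} if $R/p \to S/p$ is faithfully flat. Its $p$-completed \v{C}ech nerve is denoted $S^{\bullet}$. An $\Fp$-algebra is \emph{$F$-finite} if its Frobenius is a finite map.

\begin{definition}\label{good}
A flat cover is \emph{good} if it is a $p$-completed base change of a flat cover $R \to S$ of one of the following two types:
\begin{itemize}
\item[(a)] $\pi_0(S/p)$ is finitely presented over $\pi_0(R/p)$;
\item[(b)] $R$ and $S$ are discrete and noetherian, and $R/pR$ and $S/pS$ are $F$-finite.
\end{itemize}
\end{definition}

There is no condition on the singularities of the rings or of the fibers, and in (a) there is no condition on $R$ at all.

\begin{theorem}\label{mainA}
Let $R \to S$ be a good flat cover. For $? \in \{\Prism, \Nyg, \Syn\}$, pullback is an equivalence
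$$\Perf(R^{?}) \simeq \Tot\, \Perf((S^{\bullet})^{?}),$$
and likewise for vector bundles.
\end{theorem}

Combined with Zariski descent, this says that perfect prismatic crystals and perfect $F$-gauges form fppf stacks on all $p$-adic formal schemes, and that their cohomology is an fppf sheaf. For the theories defined by left Kan extension from smooth algebras we obtain the following.

\begin{theorem}\label{mainB}
Let $R \to S$ be a good flat cover.
\begin{itemize}
\item[(i)] Let $(A,I)$ be a bounded prism. If $R$ is an $A/I$-algebra and $\Omega^1_{\pi_0(R/p)/(A/I)}$ is finitely generated, then $\Prism_{R/A} \simeq \Tot \Prism_{S^{\bullet}/A}$.
\item[(ii)] If $\Omega^1_{\pi_0(R/p)/\Fp}$ is finitely generated, then absolute prismatic cohomology and $p$-completed derived de Rham cohomology satisfy
$$\Prism_R\{n\} \simeq \Tot \Prism_{S^{\bullet}}\{n\} \quad (n \in \Z), \qquad \dR_{R/\Z_p} \simeq \Tot \dR_{S^{\bullet}/\Z_p}.$$
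\end{itemize}
In particular, derived de Rham and derived crystalline cohomology satisfy descent along every faithfully flat map of $F$-finite noetherian $\Fp$-algebras.
\end{theorem}

The last assertion is false without $F$-finiteness, so these theories are not fpqc sheaves.

\begin{theorem}\label{mainC}
Let $K = \Fp(t_1, t_2, \dots)$, with perfect closure $K'$. For the faithfully flat map of Artinian rings
$$R = K[x,y]/(x,y)^2 \longrightarrow S = K'[x,y]/(x,y)^2,$$
the map $\dR_{R/\Fp} \to \Tot \dR_{S^{\bullet}/\Fp}$ is not surjective on $\pi_0$.
\end{theorem}

Theorems \ref{mainA} and \ref{mainB} are deduced in \S\ref{descentsec} from a lifting result (Theorem \ref{lifting}), after preparations in \S\ref{coversec}--\S\ref{aqsec}. Theorem \ref{mainC} is proved in \S\ref{examplesec}, which is independent of the rest. The general plan of lifting points of a prismatic stack after a descendable base change also appears, for quasisyntomic maps in an analytic setting, in \cite[\S4.7]{ALRS}.

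\begin{remark}
Throughout, the stacks are the derived ones of \cite[\S7--\S8]{BL} and \cite[\S6]{GM}, as is appropriate for rings that are not complete intersections, and descent means \v{C}ech descent. We make no claim about the classical crystalline site. We also do not decide whether Theorem \ref{mainA} holds for arbitrary flat covers, or whether the hypothesis on $\Omega^1$ in Theorem \ref{mainB} is needed for covers of type (a).
\end{remark}

\section{Covers for perfect complexes}\label{coversec}

\subsection{Definition and formal properties}

Rings are discrete unless they are called animated. A \emph{prestack} is an accessible functor from $p$-nilpotent animated rings to spaces. For a prestack $\mathscr{X}$, the $\infty$-category $\Perf(\mathscr{X})$ is the limit of $\Perf(T)$ over all maps $\Spec(T) \to \mathscr{X}$.

\begin{definition}
A map of prestacks $f: \mathscr{Y} \to \mathscr{X}$ is a \emph{descent cover} if for every base change $\mathscr{Y}' \to \mathscr{X}'$ of $f$, with \v{C}ech nerve $\mathscr{Y}'_{\bullet}$, the functor $\Perf(\mathscr{X}') \to \Tot \Perf(\mathscr{Y}'_{\bullet})$ is an equivalence. A map $T \to T'$ of $p$-nilpotent animated rings is a descent cover if $\Spec(T') \to \Spec(T)$ is one.
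\end{definition}

Note that the \v{C}ech nerve of $T \to T'$ is formed with derived tensor products, even if $T$ and $T'$ are discrete.

\begin{lemma}\label{formal}
Let $f: \mathscr{Y} \to \mathscr{X}$ be a map of prestacks.
\begin{itemize}
\item[(i)] Descent covers are stable under base change and composition.
\item[(ii)] Suppose that for every $T$ and every $x \in \mathscr{X}(T)$ there is a descent cover $T \to T'$ such that the image of $x$ in $\mathscr{X}(T')$ lifts to $\mathscr{Y}(T')$. Then $f$ is a descent cover.
\item[(iii)] If $f$ is a descent cover, then vector bundles satisfy descent along $f$.
\end{itemize}
\end{lemma}

\begin{proof}
By \cite[Lemma 3.1.2]{LZ}, maps of universal descent are closed under composition, include the maps with a section, and can be recognized after base change along a map of universal descent. Every prestack is a colimit of affines, and colimits of prestacks commute with base change, so $f$ is a descent cover as soon as its base changes to affines are. This gives (i) and (ii).

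For (iii), we must show that a perfect complex $E$ is a vector bundle if $f^*E$ is. This can be tested at points $\Spec(l) \to \mathscr{X}$ with $l$ a field, and after extending $l$. Since $\Perf(l) \neq 0$, the fiber of $f$ over such a point has a point with values in a nonzero ring, hence in a field.
\end{proof}

\subsection{A supply of descent covers}

We recall Mathew's notion of descendability \cite[\S3.3]{Mat}. A map $T \to T'$ of animated rings is \emph{descendable} if $T$ lies in the thick subcategory of $D(T)$ generated by the $T'$-modules. We need the following facts.
\begin{itemize}
\item Descendable maps are stable under base change, and the derived $\infty$-category satisfies descent along them \cite[Prop.\,3.22]{Mat}.
\item Let $\eta: \fib(T \to T') \to T$ be the natural map. Then $T \to T'$ is descendable if and only if $\eta^{\otimes n}$ is null for some $n$, in which case it is said to have \emph{index $\le n$} \cite[Lemma 11.20]{BSproj}.
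\item A sequential colimit of maps of index $\le n$ has index $\le 2n$ \cite[Lemma 11.22]{BSproj}.
\end{itemize}

\begin{lemma}\label{supply}
The following maps of $p$-nilpotent animated rings are descent covers:
\begin{itemize}
\item[(i)] faithfully flat maps and descendable maps;
\item[(ii)] maps $T \to T'$ such that $\pi_0T \to \pi_0T'$ is surjective with nilpotent kernel;
\item[(iii)] $T \to \pi_0(T \Lotimes_U V)$, for a descendable map $U \to V$ and a $U$-algebra $T$;
\item[(iv)] $T \to T/xT \times T/yT$, for $T$ discrete and $x, y \in T$ with $xy = 0$;
\item[(v)] $T \to T[z]/(x - yz) \times T[z]/(y - xz)$, for $T$ discrete and $x, y \in T$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) the derived $\infty$-category satisfies descent after any base change, and we pass to dualizable objects.

The class of maps in (ii) is stable under base change, so it suffices to prove descent. If $T$ is truncated, then its Postnikov filtration and the powers of the kernel give a finite filtration of $T$ whose graded pieces are $T'$-modules, so $T \to T'$ is descendable. In general, let $T'^{\bullet}$ be the \v{C}ech nerve. The truncated case gives
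$$\Perf(\tau_{\le m}T) \simeq \Tot \Perf(T'^{\bullet} \Lotimes_T \tau_{\le m}T).$$
Now let $m \to \infty$. For every animated ring $U$ we have $\Perf(U) = \varprojlim \Perf(\tau_{\le m}U)$ (see \cite[\S19.2.1]{SAG}), and $T'^n \to T'^n \Lotimes_T \tau_{\le m}T$ is an isomorphism on $m$-truncations. This proves (ii), and (iii) follows from (i) and (ii) by composition.

For (iv) and (v) we apply (iii) to the universal cases. These are descendable because of the exact sequences
\begin{gather*}
0 \to \Z[x,y]/(xy) \to \Z[y] \times \Z[x] \to \Z \to 0,\\
0 \to \Z[x,y] \to \Z[y, x/y] \times \Z[x, y/x] \to \Z[x, (y/x)^{\pm 1}] \to 0,
\end{gather*}
in each of which the last term is a module over the middle ring.
\end{proof}

We say that an assertion about data over a $p$-nilpotent discrete ring $T$ holds \emph{locally} if there is a descent cover $T \to T_1 \times \dots \times T_n$, with all $T_i$ discrete, such that it holds after ordinary base change to each $T_i$. Finite products and composites of descent covers are descent covers, so we may localize finitely many times in succession.

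\begin{corollary}\label{smith}
Locally, one of any two given elements of $T$ divides the other. Locally, any given matrix over $T$ can be made diagonal by row and column operations.
\end{corollary}

\begin{proof}
The first assertion is Lemma \ref{supply}(v). By applying it to all pairs of entries of a matrix, we can assume that one entry divides all the others. Use this entry to clear its row and column, and proceed by induction on the size.
\end{proof}

\section{Linear equations in the divided power hull}\label{linearsec}

\subsection{A division theorem}

In this section $T$ is an $\Fp$-algebra. Let $W$ be the ring scheme of $p$-typical Witt vectors, with its operators $F$ and $V$. The divided power hull $\Gs$ of the origin in $\mathbf{G}_a$ is identified with $\ker(F: W \to W)$ \cite[\S2.6]{Bgauge}. On $W(T)$ the map $F$ raises each coordinate to its $p$th power, and $FV = VF = p$. Hence
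$$\Gs(T) = \{ u = (u_0, u_1, \dots) \in W(T) : u_n^p = 0 \text{ for all } n\}.$$
This ideal of $W(T)$ is killed by $VW(T)$, so it is a $T$-module. The action is
\begin{equation}\label{action}
c \cdot u = [c]u = (c u_0, c^p u_1, c^{p^2}u_2, \dots).
\end{equation}

\begin{theorem}\label{division}
Let $c \in T$, $u \in \Gs(T)$ and $N \ge 1$. Locally there exists $v \in \Gs(T)$ such that $c \cdot u = c^N \cdot v$.
\end{theorem}

We will solve the equation one Witt coordinate at a time. Each step is descendable, and the issue is to bound the index independently of the number of steps. The next lemma provides the bound. Put $\Lambda = \Fp[s]$ and $e = p+1$.

\begin{lemma}\label{scales}
For $m \ge 0$, consider the $\Lambda$-linear map
$$\iota: \Lambda \longrightarrow K_m := \Big(\bigoplus_{j=0}^{m-1} \Lambda/(s^{e p^j})\Big) \oplus \Lambda, \qquad 1 \longmapsto (s^{p^j - 1})_{0 \le j \le m}.$$
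The natural map $\eta: \fib(\iota) \to \Lambda$ satisfies $\eta \otimes \eta = 0$ in $D(\Lambda)$.
\end{lemma}

\begin{proof}
The map $\iota$ is injective, and its cokernel is finitely generated and killed by a power of $s$. So $\fib(\iota)$ is a finite direct sum of complexes $\Lambda/(s^{N_i})[-1]$, and $\eta$ has components
$$\eta_i \in \Ext^1_{\Lambda}(\Lambda/(s^{N_i}), \Lambda) = \Lambda/(s^{N_i}).$$
The relation $\iota \circ \eta = 0$ says that $s^{p^m-1}\eta_i = 0$, and that for $j < m$ the element $s^{p^j-1}\eta_i$ of $\Lambda/(s^{N_i})$ is divisible by $s^{ep^j}$.

Suppose $\eta_i \ne 0$, and let $r_i < N_i$ be its $s$-adic valuation. Let $j$ be the largest index for which $s^{p^j-1}\eta_i \neq 0$, so $0 \le j < m$. The divisibility condition for $j$ gives $r_i + p^j - 1 \ge (p+1)p^j$, so $r_i > p^{j+1}$. The maximality of $j$ gives $N_i \le r_i + p^{j+1} - 1$. Together these yield
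$$N_i < 2r_i.$$
If $\eta_i$ and $\eta_{i'}$ are both nonzero, then $\eta_i \otimes \eta_{i'}$ is divisible by $s^{r_i + r_{i'}}$ in the $\Lambda$-module
$$\Hom_{D(\Lambda)}\big(\Lambda/(s^{N_i}) \Lotimes_{\Lambda} \Lambda/(s^{N_{i'}})[-2], \Lambda\big).$$
This module is killed by $s^{\min(N_i, N_{i'})}$, and $r_i + r_{i'} > \min(N_i, N_{i'})$. Thus all components of $\eta \otimes \eta$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{division}]
After a finite free extension of $T$ we can write $c = s^e$. It is enough to solve
\begin{equation}\label{onestep}
s^e \cdot u = s^{e+1} \cdot v
\end{equation}
locally for every $u$, since $e(N-1)$ iterations then give a solution of $s^e \cdot u = s^{eN} \cdot v$. By Lemma \ref{supply}(iii), it suffices to treat the universal ring
$$U = \Lambda[u_0, u_1, \dots]/(u_0^p, u_1^p, \dots)$$
and to find a descendable animated $U$-algebra $Y$ such that (\ref{onestep}) has a solution over $\pi_0Y$.

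Let $U_n = \Lambda[u_n]/(u_n^p)$, and make
$$Y_n = U_n/(s^{ep^n}) \times \Lambda[w_n]/(w_n^p)$$
into a $U_n$-algebra by $u_n \mapsto (u_n, s^{p^n}w_n)$. The element $v_n = (0, w_n)$ satisfies
\begin{equation}\label{coords}
v_n^p = 0, \qquad s^{ep^n}u_n = s^{(e+1)p^n}v_n.
\end{equation}
Let $Y^{(m)}$ be the derived tensor product over $U$ of the algebras $U \otimes_{U_n} Y_n$ for $n < m$, and let $Y = \varinjlim Y^{(m)}$. By (\ref{action}) and (\ref{coords}), the Witt vector $v = (v_n)$ solves (\ref{onestep}) in $\Gs(\pi_0Y)$. We will show that every $U \to Y^{(m)}$ has index $\le 2$, so that $U \to Y$ has index $\le 4$.

For $0 \le j \le m$, consider the subring
$$U^{[j]} = U[u_0/s, u_1/s^p, \dots, u_{j-1}/s^{p^{j-1}}] \subset U[1/s].$$
Since $u_n^p = 0$ and $(p-1)(1 + p + \dots + p^{j-1}) = p^j - 1$, we have
\begin{equation}\label{conductor}
s^{p^j-1}U^{[j]} \subset U.
\end{equation}
For $n < j$ there is a $U_n$-algebra map $Y_n \to U^{[j]}$ through the second factor, with $w_n \mapsto u_n/s^{p^n}$. For $n \ge j$ there is a $U_n$-algebra map $Y_n \to U^{[j]}/(s^{ep^j})$ through the first factor. These combine to give $U$-algebra maps
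$$Y^{(m)} \to U^{[j]}/(s^{ep^j}) \quad (0 \le j < m), \qquad Y^{(m)} \to U^{[m]}.$$
Follow the $j$th of these by multiplication by $s^{p^j-1}$, viewed by (\ref{conductor}) as a $U$-linear map to $U/(s^{ep^j})$ if $j < m$ and to $U$ if $j = m$. We get a map of $U$-modules $Y^{(m)} \to U \otimes_{\Lambda} K_m$ whose composite with $U \to Y^{(m)}$ is $U \otimes \iota$. As $U$ is flat over $\Lambda$, the map $\fib(U \to Y^{(m)}) \to U$ therefore factors through $U \otimes \eta$. Its tensor square is null by Lemma \ref{scales}.
\end{proof}

\subsection{A fiberwise criterion}

We first allow $u$ to satisfy a relation, and then pass to systems of equations.

\begin{corollary}\label{radical}
Let $a, b, c \in T$ with $c \in \sqrt{(a,b)}$, and let $u \in \Gs(T)$ satisfy $b \cdot u = 0$. Locally there exists $v \in \Gs(T)$ such that $c \cdot u = a \cdot v$.
\end{corollary}

\begin{proof}
By Corollary \ref{smith} we can assume that $c^N$ lies in $(a)$ or in $(b)$ for some $N \ge 1$. In the first case we apply Theorem \ref{division}.

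In the second case, let $J$ be the ideal generated by the coordinates $c^{p^n}u_n$ of $c \cdot u$. A product of $N$ such generators, with smallest index $n$, is a multiple of $c^{Np^n}u_n$ and hence of $b^{p^n}u_n = 0$. Thus $J^N = 0$, so $T \to T/J$ is a descent cover. Over $T/J$ we take $v = 0$.
\end{proof}

\begin{proposition}\label{fiberwise}
Let $\partial: P_2 \to P_1$ be a map of finite free $T$-modules, and let $\theta: P_2 \to E$ be a map to a finitely presented $T$-module. Assume that $\theta \otimes l$ factors through $\partial \otimes l$ for every field $l$ over $T$. Then for every $T$-linear map $\lambda: E \to \Gs(T)$, the composite $\lambda \circ \theta$ locally factors through $\partial$.
\end{proposition}

Here the base change of $\lambda$ to a $T$-algebra $T'$ is the induced map $E \otimes_T T' \to \Gs(T')$.

\begin{proof}
Adding a free summand to $P_1$ affects neither the hypothesis nor the conclusion, so we can assume that its rank is at least that of $P_2$. We apply Corollary \ref{smith} to $\partial$ and to a presentation of $E$. This reduces us to the case in which $P_2$ has a basis $\{f_i\}$ with $\partial f_i = a_i g_i$, where the $g_i$ are part of a basis of $P_1$, and $E = \bigoplus_j (T/b_jT)\,\epsilon_j$.

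Write $\theta(f_i) = \sum_j c_{ij}\epsilon_j$. Let $l$ be the residue field at a prime containing $a_i$ and $b_j$. Then $\partial f_i$ vanishes over $l$, so $\theta(f_i)$ does too, and since $b_j$ vanishes in $l$ this forces $c_{ij}$ to vanish in $l$. Hence $c_{ij} \in \sqrt{(a_i, b_j)}$. The element $\lambda(\epsilon_j)$ is killed by $b_j$, so by Corollary \ref{radical} we can locally write $c_{ij} \cdot \lambda(\epsilon_j) = a_i \cdot v_{ij}$ for all $i$ and $j$. The required map $P_1 \to \Gs(T)$ sends $g_i$ to $\sum_j v_{ij}$ and the remaining basis vectors to $0$.
\end{proof}

\section{Second Andr\'e--Quillen cohomology of a flat map}\label{aqsec}

\subsection{$F$-finite rings}\label{Ffinite}

By Gabber's construction \cite[Rem.\,13.6]{Gab}, every $F$-finite noetherian $\Fp$-algebra is a quotient of a regular noetherian $\Fp$-algebra $Q$ with a finite $p$-basis. For an algebra of finite type one can take $Q$ to be a polynomial ring. The complex $L_{Q/\Fp}$ is a finite free module in degree $0$.

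Let $\widetilde{B}$ be an animated $\Fp$-algebra such that $B = \pi_0\widetilde{B}$ is noetherian and $F$-finite and each $\pi_i\widetilde{B}$ is a finite $B$-module. Since $L_{Q/\Fp}$ is free, a surjection $Q \to B$ lifts through the Postnikov tower to $\widetilde{B}$. By \cite[Prop.\,3.1.5]{DAG}, $\widetilde{B}$ is then almost of finite presentation over $Q$: the functor of $Q$-algebra maps out of $\widetilde{B}$ commutes with filtered colimits of $n$-truncated algebras, for each $n$. It follows that $L_{\widetilde{B}/Q}$ and $L_{\widetilde{B}/\Fp}$ are almost perfect \cite[Prop.\,3.2.14]{DAG}. In particular, for any map $B \to C$ of $F$-finite noetherian $\Fp$-algebras, $L_{C/B}$ is represented by a complex $\dots \to P_1 \to P_0$ of finite free $C$-modules.

\begin{lemma}\label{pbasis}
Let $Q$ be as above, and let $J$ be an ideal in an $\Fp$-algebra $T$ such that $x^p = 0$ for all $x \in J$. Every ring map $Q \to T/J$ lifts to $T$.
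\end{lemma}

\begin{proof}
For $y \in Q$, choose a lift $\widetilde{y} \in T$ of the image of $y$. Since $Q$ is reduced and $\widetilde{y}^{\,p}$ is independent of the choice, $y^p \mapsto \widetilde{y}^{\,p}$ is a ring map $Q^p \to T$. If $x_1, \dots, x_d$ is a $p$-basis then $Q = Q^p[X_1, \dots, X_d]/(X_i^p - x_i^p)$, so we can extend this map by $X_i \mapsto \widetilde{x}_i$.
\end{proof}

\subsection{Vanishing at residue fields}

The next lemma is essentially due to Gulliksen; see the proof of \cite[Prop.\,1.4.9]{GL}. We give the argument since we need it in a different form.

\begin{lemma}\label{gulliksen}
Let $(Q, \mathfrak{m}, l)$ be a regular local ring and $D = Q/J$ a nonzero quotient. The map $\Ext^2_D(L_{D/Q}, D) \to \Ext^2_D(L_{D/Q}, l)$ is zero.
\end{lemma}

\begin{proof}
Let $K$ be the Koszul complex on a minimal set of generators of $J$, and put $H = \mathrm{H}_1(K)$. For a $D$-module $N$, the group $\Ext^2_D(L_{D/Q}, N)$ is naturally the cokernel of $\Hom_Q(K_1, N) \to \Hom_D(H, N)$ \cite[Ch.\,XV]{And}. So it suffices to show that every linear map $h: H \to D$ has image in $\mathfrak{m}D$.

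Choose cycles $z_i \in K_1$ whose classes generate $H$, and lifts $h_i \in Q$ of the elements $h([z_i])$. Let $X$ be a Tate resolution of $D$ over $Q$, obtained from $K$ by adjoining divided power variables $Y_i$ of degree $2$ with $\mathrm{d}Y_i = z_i$, and then variables of degree $\ge 3$. We construct a $Q$-linear derivation $\vartheta: X \to X$ of degree $-2$ that is compatible with divided powers and commutes with $\mathrm{d}$. Put $\vartheta(K) = 0$ and $\vartheta(Y_i) = h_i$. To extend $\vartheta$ to a further variable $Z$, we need $\vartheta(\mathrm{d}Z)$ to be a boundary in $X$. If $Z$ has degree $> 3$, this holds because $\vartheta(\mathrm{d}Z)$ is a cycle of positive degree. If $Z$ has degree $3$, write $\mathrm{d}Z = \sum q_iY_i + k$ with $q_i \in Q$ and $k \in K_2$. Then $\sum q_i[z_i] = 0$ in $H$, so $\vartheta(\mathrm{d}Z) = \sum q_ih_i$ lies in $J = \mathrm{d}(X_1)$.

The minimality of the generators of $J$ gives $z_i \in \mathfrak{m}K_1$. Hence the divided powers $Y_i^{(n)}$ are cycles in $X \otimes_Q l$, and $\vartheta^n$ carries the class of $Y_i^{(n)}$ in $\Tor^Q_{2n}(D, l)$ to the class of $h_i^n$ in $\Tor_0^Q(D,l) = l$. Since $Q$ is regular, the first group vanishes for large $n$. Thus $h_i \in \mathfrak{m}$ for all $i$.
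\end{proof}

\begin{proposition}\label{pointwise}
Let $B \to C$ be a flat map of $F$-finite noetherian $\Fp$-algebras, $E$ a finite $B$-module, and $l$ a field over $C$. The map
$$\Ext^2_C(L_{C/B}, E \otimes_B C) \longrightarrow \Ext^2_C(L_{C/B}, E \otimes_B l)$$
is zero.
\end{proposition}

\begin{proof}
We can assume that $l$ is the residue field at a prime $\mathfrak{q}$ of $C$. Let $k$ be the residue field at the prime of $B$ below $\mathfrak{q}$, and let $D = C_{\mathfrak{q}} \otimes_B k$. The map in question factors through $\Ext^2_C(L_{C/B}, E \otimes_B D)$. By flatness $L_{C/B} \Lotimes_C D = L_{D/k}$, so a choice of basis of $E \otimes_B k$ reduces us to showing that
$$\Ext^2_D(L_{D/k}, D) \to \Ext^2_D(L_{D/k}, l)$$
is zero. Write $D$ as a quotient of a regular local ring $Q$ with a finite $p$-basis. Both $L_{k/\Fp}$ and $L_{Q/\Fp}$ are free modules in degree $0$, so the transitivity triangles give isomorphisms
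$$\Ext^2_D(L_{D/k}, N) \simeq \Ext^2_D(L_{D/\Fp}, N) \simeq \Ext^2_D(L_{D/Q}, N),$$
natural in the $D$-module $N$. Now apply Lemma \ref{gulliksen}.
\end{proof}

\section{Flat descent for the prismatic stacks}\label{descentsec}

\subsection{The local form of the ring stack}

A \emph{quasi-ideal} in a ring $U$ is a $U$-linear map $d: G \to U$ such that $d(x)y = d(y)x$ for all $x, y \in G$. Its cone is a $1$-truncated animated $U$-algebra, with $\pi_0 = \mathrm{coker}(d)$ and $\pi_1 = \ker(d)$. If $d = 0$, the cone is the trivial square-zero extension $U \oplus G[1]$.

We recall what we need from \cite{Dri} and \cite[\S5.2--\S5.3]{Bgauge}. A \emph{filtered Cartier--Witt divisor} over a $p$-nilpotent discrete ring $T$ is a map $d: M \to W$ of affine $W$-module schemes that, Zariski-locally on $T$, fits into a commutative diagram with fpqc-exact rows
\begin{equation}\label{admissible}
\vcenter{\xymatrix{
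0 \ar[r] & \Gs \ar[r]^-{i} \ar[d]_-{t} & M \ar[r] \ar[d]^-{d} & F_*W \ar[r] \ar[d]^-{\xi} & 0 \\
0 \ar[r] & \Gs \ar[r] & W \ar[r]^-{F} & F_*W \ar[r] & 0
}}
\end{equation}
where $\xi = (\xi_0, \xi_1, \dots) \in W(T)$ has $\xi_0$ nilpotent and $\xi_1$ invertible. The ring of $W$-linear endomorphisms of $\Gs$ over $T$ is $T$, so $t$ is a scalar. The map $d$ is a quasi-ideal. For a $T$-algebra $T'$, let
$$\mathscr{R}(T') = \mathrm{R}\Gamma_{\mathrm{fpqc}}(\Spec(T'), \cone(d)).$$
This is a $p$-nilpotent $1$-truncated animated ring, and $\mathscr{R}$ commutes with finite products. There is a natural map $\cone(M(T') \to W(T')) \to \mathscr{R}(T')$, which is an isomorphism if $\mathrm{H}^1(T', M) = 0$.

For a $p$-complete animated ring $R$, a $T$-point of $R^{\Nyg}$ is a filtered Cartier--Witt divisor together with a map $R \to \mathscr{R}(T)$. The same description applies to animated $T$ \cite[\S6]{GM}, and it shows that $R \mapsto R^{\Nyg}$ takes $p$-completed pushouts to fiber products.

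The following normal form is a version of the description of the reduced locus of $\Z_p^{\Nyg}$ in \cite{Dri} and \cite[\S6.2]{Bgauge}. We write $\alpha_p(T') = \{x \in T' : x^p = 0\}$, and we let $N(T')$ denote the group $\Gs(T')$ with $x \in T'$ acting as $x^p$.

\begin{proposition}\label{normalform}
Let $d: M \to W$ be a filtered Cartier--Witt divisor over $T$. Locally, $T$ is an $\Fp$-algebra and there exist $\tau \in T$ and the following data, functorial in the $T$-algebra $T'$:
\begin{itemize}
\item[(i)] an exact sequence of $T'$-modules $0 \to N(T') \to G(T') \xrightarrow{\rho} \alpha_p(T')$ such that $\tau\rho: G(T') \to T'$ is a quasi-ideal;
\item[(ii)] a map of animated rings $\mathscr{C}(T') := \cone(\tau\rho) \to \mathscr{R}(T')$ that is an isomorphism for $T' = T$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{supply}(i),(ii) we can assume that $T$ is an $\Fp$-algebra and that we have a diagram (\ref{admissible}). Adjoining $p$-power roots of all elements is faithfully flat, so we can also assume that the Frobenius of $T$ is surjective. This property is inherited by quotients of $T$. It implies that $F$ is surjective on $W(T)$, so $\mathrm{H}^1(T, \Gs) = 0$ and $\mathrm{H}^1(T, M) = 0$.

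Choose $m \in M(T)$ mapping to a unit in $F_*W(T)$. Then $F(d(m))$ is a unit multiple of $\xi$, so the $0$th coordinate of $d(m)$ is nilpotent and the next one is invertible. After killing the $0$th coordinate we have $d(m) = V(F(w)) = pw$ for a unit $w \in W(T)$. Replacing $m$ by $w^{-1}m$, we arrange that
$$d(m) = p.$$
The map $h \mapsto hm$ takes $\Gs \subset W$ into the image of $i$, so $hm = i(t' \cdot h)$ for a scalar $t' \in T$. Applying $d$ gives $tt' \cdot h = ph = 0$ for all local sections $h$, so $tt' = 0$. By Lemma \ref{supply}(iv), we can assume that $t' = 0$ or $t = 0$.

Suppose that $t' = 0$. Then $w \mapsto wm$ factors through $F: W \to F_*W$ and splits the top row of (\ref{admissible}). Since $d(wm) = V(F(w))$, we get $M = \Gs \oplus F_*W$ with $d = (t, V)$. Dividing $M(T')$ by its second summand and $W(T')$ by $VW(T')$ does not change the cone. So we can take $G = \Gs$, $\rho(h) = h_0$ and $\tau = t$. The kernel of $\rho$ is $V(\Gs(T'))$, which is isomorphic to $N(T')$ because $[x]V(h) = V([x^p]h)$.

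Suppose that $t = 0$. Then $d$ factors through $M/i(\Gs)$. If we identify this quotient with $F_*W$ using the image of $m$, the induced map is $V$. Thus $\ker(d) = i(\Gs)$ and $d(M) \subset VW$. Define
$$\widetilde{M}(T') = \{(y, w) \in M(T') \times W(T') : d(y) = F(w)\},$$
with $W(T')$ acting by $z(y,w) = (F(z)y, zw)$. The projection $\widetilde{d}(y,w) = w$ is a quasi-ideal. The other projection and $F$ give a map $\cone(\widetilde{d}) \to \cone(M(T') \to W(T'))$, which is an isomorphism for $T' = T$ because $F$ is surjective on $W(T)$. The submodule
$$M_0 = \{(zm, V(z)) : z \in W(T')\} \subset \widetilde{M}(T')$$
is carried isomorphically onto $VW(T')$ by $\widetilde{d}$. By the quasi-ideal identity, $VW(T')$ kills $G(T') := \widetilde{M}(T')/M_0$. So $G(T')$ is a $T'$-module, and $\rho(y,w) = w_0$ is a quasi-ideal in $T'$ with the same cone as $\widetilde{d}$. We have $w_0^p = 0$ because $F(w) = d(y) \in VW(T')$. Finally, $\ker(\rho) = \ker(\widetilde{d})$ is the group $\Gs(T')$ with $W(T')$ acting through $F$, which is $N(T')$. We take $\tau = 1$.
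\end{proof}

\subsection{The lifting theorem: statement and reductions}

\begin{theorem}\label{lifting}
Let $R \to S$ be a good flat cover. Let $T$ be a $p$-nilpotent discrete ring with a filtered Cartier--Witt divisor. Every map $R \to \mathscr{R}(T)$ locally extends to a map $S \to \mathscr{R}(T)$.
\end{theorem}

We can assume that $R \to S$ is itself of type (a) or (b) in Definition \ref{good}, and that we have the data of Proposition \ref{normalform}. Then $\mathscr{R}(T) = \mathscr{C}(T)$ is an $\Fp$-algebra, so the given map factors through $R/p$. It is enough to extend $R/p \to \mathscr{C}(T)$ locally to $S/p$. We claim that this follows from the next statement.

\begin{proposition}\label{noethlift}
Let $\widetilde{B} \to \widetilde{C}$ be a faithfully flat map of animated $\Fp$-algebras. Assume that $B = \pi_0\widetilde{B}$ and $C = \pi_0\widetilde{C}$ are noetherian and $F$-finite, and that each $\pi_i\widetilde{B}$ is a finite $B$-module. Then every map $\widetilde{B} \to \mathscr{C}(T)$ of animated $\Fp$-algebras locally extends to $\widetilde{C}$.
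\end{proposition}

For a cover of type (b), the proposition applies directly to $R/p \to S/p$. For a cover of type (a), we first base change $R/p \to S/p$ to $\mathscr{C}(T)$ and then use the following standard approximation.

\begin{lemma}
Let $\widetilde{B} \to \widetilde{C}$ be a faithfully flat map of $1$-truncated animated $\Fp$-algebras that is finitely presented on $\pi_0$. Then it is a base change of a map as in Proposition \ref{noethlift}.
\end{lemma}

\begin{proof}
Write $\widetilde{B}$ as a filtered colimit of $1$-truncations $\widetilde{B}_i$ of finitely presented animated $\Fp$-algebras. Each $B_i = \pi_0\widetilde{B}_i$ is of finite type over $\Fp$, and $E_i = \pi_1\widetilde{B}_i$ is a finite $B_i$-module. By classical noetherian approximation, $\pi_0\widetilde{C}$ descends to a faithfully flat $B_i$-algebra $C_i$ of finite type for large $i$, compatibly with change in $i$.

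The obstruction to lifting $C_i$ to a flat $\widetilde{B}_i$-algebra lies in $\Ext^3_{C_i}(L_{C_i/B_i}, E_i \otimes_{B_i} C_i)$. When it vanishes, the isomorphism classes of lifts form a torsor under the corresponding $\Ext^2$. Since $L_{C_i/B_i}$ is almost perfect and compatible with base change in $i$, the colimits of these groups are the analogous groups for $\widetilde{B}$ and $\pi_0\widetilde{C}$. The obstruction vanishes in the colimit, hence for large $i$. After increasing $i$ again, we can change a lift by a class in $\Ext^2$ so that its base change is $\widetilde{C}$.
\end{proof}

\subsection{The lifting theorem: proof}

We now prove Proposition \ref{noethlift}, in three steps.

\medskip

\emph{Step 1: locally, the given map factors through $T \oplus N(T)[1] \to \mathscr{C}(T)$.} Here the last map comes from the inclusion of $N(T)$ in $G(T)$, on which $\tau\rho$ vanishes.

Choose $Q \to \widetilde{B}$ as in \S\ref{Ffinite}. The kernel of $T \to \pi_0\mathscr{C}(T)$ is contained in $\alpha_p(T)$, so by Lemma \ref{pbasis} the map $Q \to \pi_0\mathscr{C}(T)$ lifts to $T$. The two maps $Q \to \mathscr{C}(T)$, through $\widetilde{B}$ and through $T$, agree on $\pi_0$. They are therefore homotopic, because $\Ext^1_Q(L_{Q/\Fp}, \pi_1\mathscr{C}(T)) = 0$. Thus we can regard $\widetilde{B} \to \mathscr{C}(T)$ as a map of $Q$-algebras, with $Q$ acting on the target through $T$.

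The $T$-algebra $\mathscr{C}(T)$ is the filtered colimit of the $1$-truncated $T$-algebras $\cone(\tau\rho|_H)$, where $H$ runs over the finitely generated submodules of $G(T)$. Since $\widetilde{B}$ is almost of finite presentation over $Q$, our map factors through one of them. The ideal $\rho(H)$ is generated by finitely many nilpotent elements, so $T \to T_1 = T/\rho(H)$ is a descent cover. The image of $H$ in $G(T_1)$ lies in $N(T_1)$. Hence $\cone(\tau\rho|_H) \to \mathscr{C}(T_1)$ factors through $T_1 \oplus N(T_1)[1]$, as required.

\medskip

\emph{Step 2: the obstruction class.} By Step 1, it is enough to extend a map $\widetilde{B} \to T \oplus N(T)[1]$ locally to $\widetilde{C}$. Such a map consists of a ring map $B \to T$ and a derivation
$$\delta: L_{\widetilde{B}/\Fp} \Lotimes_{\widetilde{B}} B \longrightarrow N(T)[1].$$
Replacing $T$ by the faithfully flat algebra $T \otimes_B C$, we can extend $B \to T$ to a ring map $C \to T$. It remains to extend the derivation.

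The source of $\delta$ is almost perfect, so $\delta$ factors through $E[1]$ for a finitely generated $B$-submodule $E \subset N(T)$. Let $\lambda: E \otimes_B C \to N(T)$ be the induced $C$-linear map. By flatness $C = \widetilde{C} \Lotimes_{\widetilde{B}} B$, so we have a transitivity triangle
$$L_{\widetilde{B}/\Fp} \Lotimes_{\widetilde{B}} C \longrightarrow L_{\widetilde{C}/\Fp} \Lotimes_{\widetilde{C}} C \longrightarrow L_{C/B}.$$
Let $\theta \in \Ext^2_C(L_{C/B}, E \otimes_B C)$ be the composite
$$L_{C/B} \longrightarrow (L_{\widetilde{B}/\Fp} \Lotimes_{\widetilde{B}} C)[1] \longrightarrow (E \otimes_B C)[2].$$
For a $T$-algebra $T'$, the derivation with values in $N(T')[1]$ induced by $\delta$ extends to $\widetilde{C}$ if and only if $\lambda \circ \theta$ vanishes in $\Ext^2_C(L_{C/B}, N(T'))$.

\medskip

\emph{Step 3: the class $\lambda \circ \theta$ vanishes locally.} Represent $L_{C/B}$ by a complex $(P_{\bullet}, \partial)$ of finite free $C$-modules, and $\theta$ by a cocycle $\theta: P_2 \to E \otimes_B C$. By Proposition \ref{pointwise}, for every field $l$ over $C$ the map $\theta \otimes l$ factors through $\partial \otimes l: P_2 \otimes l \to P_1 \otimes l$.

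Let $\varphi: C \to T$ be the composite of our map $C \to T$ with the Frobenius of $T$. For a $C$-module $P$ and a $T$-algebra $T'$, a $C$-linear map $P \to N(T')$ is the same as a $T'$-linear map $P \otimes_{C,\varphi} T' \to \Gs(T')$. We apply Proposition \ref{fiberwise} to $\lambda$ and to the base changes of $\partial$ and $\theta$ along $\varphi$. It shows that the cocycle $\lambda \circ \theta: P_2 \to N(T)$ locally factors through $\partial$, which is to say that it is locally a coboundary. This proves Proposition \ref{noethlift}, and with it Theorem \ref{lifting}. \qed

\subsection{Crystals, $F$-gauges and cohomology}

\begin{corollary}\label{stackcover}
If $R \to S$ is a good flat cover, then $S^{\Nyg} \to R^{\Nyg}$ and $S^{\Prism} \to R^{\Prism}$ are descent covers. If moreover $R$ is an algebra over $A/I$ for a bounded prism $(A,I)$, then so is the map $(S/A)^{\Prism} \to (R/A)^{\Prism}$ of relative prismatizations.
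\end{corollary}

\begin{proof}
For the first map we verify the condition in Lemma \ref{formal}(ii). Since $T \to \pi_0T$ is a descent cover, it suffices to consider discrete $T$, and then the condition is Theorem \ref{lifting}. The other two maps are base changes of the first, along the open immersion $j_{\mathrm{HT}}: R^{\Prism} \to R^{\Nyg}$ and along its composite with $(R/A)^{\Prism} \to R^{\Prism}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
For $? \in \{\Prism, \Nyg\}$, the \v{C}ech nerve of $S^{?} \to R^{?}$ is $(S^{\bullet})^{?}$. So these two cases follow from Corollary \ref{stackcover} and Lemma \ref{formal}(iii). The stack $R^{\Syn}$ is the coequalizer of the two open immersions $R^{\Prism} \rightrightarrows R^{\Nyg}$. Hence $\Perf(R^{\Syn})$ is the equalizer of $\Perf(R^{\Nyg}) \rightrightarrows \Perf(R^{\Prism})$, functorially in $R$, and similarly for vector bundles. Equalizers commute with totalizations, so the third case follows.
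\end{proof}

To pass to the Kan-extended theories we use the comparison theorem of Bhatt and Lurie \cite[Thm.\,7.20]{BL}: if $(A,I)$ is a bounded prism and $R$ is a $p$-complete animated $A/I$-algebra such that $\Omega^1_{\pi_0(R/p)/(A/I)}$ is finitely generated, then the natural map
\begin{equation}\label{BLcomp}
\Prism_{R/A} \longrightarrow \mathrm{R}\Gamma((R/A)^{\Prism}, \mathscr{O})
\end{equation}
is an isomorphism.

\begin{proof}[Proof of Theorem \ref{mainB}]
For a good flat cover, $\Omega^1_{\pi_0(S/p)/\pi_0(R/p)}$ is finitely generated. So in (i) the hypothesis on $R$ is inherited by every term $S^n$ of the \v{C}ech nerve, and (\ref{BLcomp}) is an isomorphism for all of these rings. Its right side is the endomorphism complex of the structure sheaf, which satisfies descent by Corollary \ref{stackcover}. This proves (i).

In (ii), the complex $\Prism_R\{n\}$ is the limit of the complexes $\Prism_{R_A/A}\{n\}$ over bounded prisms $(A,I)$, where $R_A$ is the $p$-completion of $R \Lotimes_{\Z} A/I$ \cite[\S4.4]{APC}. Each $R_A \to S_A$ is a good flat cover satisfying the hypothesis of (i), and we pass to the limit. For derived de Rham cohomology it suffices to work modulo $p$. There we have
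$$\dR_{R/\Z_p}/p \simeq \dR_{(R/p)/\Fp} \simeq \Prism_{(R/p)/\Z_p}/p$$
by base change and the crystalline comparison \cite[Thm.\,5.2]{BS}, so we can apply (i) to $R/p \to S/p$ and the prism $(\Z_p, (p))$. The same comparison deduces the final assertion of the theorem from (i), since an $F$-finite ring has a finitely generated module of differentials.
\end{proof}

\section{An Artinian counterexample}\label{examplesec}

\subsection{An unbounded de Rham complex}

In this section $\dR_B$ stands for $\dR_{B/\Fp}$, and unadorned tensor products are over $\Fp$. Let $Z = \Fp[x,y]/(x,y)^2$. That this ring has unbounded derived de Rham cohomology was observed by Bhatt \cite[Ex.\,3.21]{BdR}. We include a short verification.

\begin{lemma}\label{unbounded}
The group $V_j = \pi_j(\dR_Z)$ is nonzero for infinitely many $j \ge 0$.
\end{lemma}

\begin{proof}
The flat lift $\widetilde{Z} = \Z[x,y]/(x,y)^2$ has the Frobenius lift $x \mapsto x^p$, $y \mapsto y^p$. Hence the conjugate filtration of $\dR_Z$ splits \cite[Prop.\,3.17]{BdR}, and $L_{Z/\Fp}[-1]$ is a direct summand of $\dR_Z$. The homotopy groups of $L_{\widetilde{Z}/\Z}$ are finitely generated abelian groups, and $L_{Z/\Fp} = L_{\widetilde{Z}/\Z}/p$. So it is enough to show that the cotangent complex of $Z_{\mathbf{Q}} = \mathbf{Q}[x,y]/(x,y)^2$ over $\mathbf{Q}$ has infinitely many nonzero homotopy groups.

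Give $x$ and $y$ weight $1$. The algebra $Z_{\mathbf{Q}}$ is Koszul, and its Koszul dual is the free Lie superalgebra on two odd generators. Let $\ell_w$ be the dimension of the weight $w$ part of the latter. The minimal model of $Z_{\mathbf{Q}}$ has $\ell_w$ generators of weight $w$, all in degree $w-1$. For $w \ge 2$, the weight $w$ part of the cotangent complex is therefore a complex $\mathbf{Q}^{\ell_w} \to \mathbf{Q}^{2\ell_{w-1}}$ in degrees $w-1$ and $w-2$. By Witt's formula $\ell_w \sim 2^w/w$, so $\ell_w < 2\ell_{w-1}$ for infinitely many $w$. For those $w$ there is nonzero homology in degree $w-2$.
\end{proof}

\subsection{Failure of descent}

\begin{proof}[Proof of Theorem \ref{mainC}]
Let $K'^{\bullet}$ be the \v{C}ech nerve of $K \to K'$, so $R = Z \otimes K$ and $S^{\bullet} = Z \otimes K'^{\bullet}$. Each $K'^n$ is quasiregular semiperfect, so $D^n = \dR_{K'^n}$ is concentrated in degree $0$ \cite[Prop.\,8.12]{BMS}. Since $K \to K'$ is a quasisyntomic cover of a quasisyntomic ring, $\Tot D^{\bullet} = \dR_K$ \cite[Ex.\,5.12]{BMS}. By the Cartier isomorphism, $\mathrm{H}^j(\dR_K) \simeq \Omega^j_{K/\Fp}$, and this is nonzero for every $j \ge 0$.

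Choose an isomorphism $\dR_Z \simeq \bigoplus_j V_j[j]$ in $D(\Fp)$. The K\"unneth formula gives
$$\dR_R \simeq \bigoplus_j V_j \otimes \dR_K[j], \qquad \dR_{S^{\bullet}} \simeq \bigoplus_j V_j \otimes D^{\bullet}[j] \simeq \prod_j V_j \otimes D^{\bullet}[j].$$
The last isomorphism holds because in each cosimplicial degree the summands are concentrated in distinct homological degrees. Totalization commutes with products, and on cosimplicial vector spaces it commutes with $V_j \otimes (\cdot)$. So on $\pi_0$ the map $\dR_R \to \Tot \dR_{S^{\bullet}}$ is the inclusion
$$\bigoplus_{j \ge 0} V_j \otimes \mathrm{H}^j(\dR_K) \hookrightarrow \prod_{j \ge 0} V_j \otimes \mathrm{H}^j(\dR_K).$$
Infinitely many factors are nonzero by Lemma \ref{unbounded}, so this map is not surjective.
\end{proof}

\end{document}
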